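\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A shrinking flow without symmetry]{An anisotropic shrinking flow without symmetry and the smooth $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contraction of convex hypersurfaces in $\R^{n+1}$ with speed $fu^\alpha K^\beta$, where $u$ is the support function, $K$ is the Gauss curvature and $\beta>0$. Put $p=1+(\alpha-1)/\beta$. For $-n-1<p<n+1$, Sheng and Yi proved convergence of the normalised flow when $f$ is even and the initial hypersurface is origin-symmetric. We determine exactly when the symmetry can be dropped. For arbitrary $f$, every smooth uniformly convex hypersurface has a translate whose normalised flow converges smoothly if $-n-1<p\le1-n$, and an affine image with this property if $p<-n-1$. For each $p\in(1-n,n+1)$ we give an explicit $f$ for which there is no smooth self-similar solution at all. In particular, the logarithmic Minkowski problem with smooth positive data need not have a smooth solution when $n\ge2$. For $1-n<p<1$ a translate still flows for all time and subconverges to generalised solutions. For constant $f$ and $-n-1<p<n+1$ a translate converges to a sphere.
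\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, $\alpha\in\R$, $\beta>0$, and $f$ is a smooth positive function on $S^n$. We move a smooth, closed, uniformly convex hypersurface $\M_0\subset\R^{n+1}$ surrounding the origin by
\begin{equation}\label{SF}
\frac{\partial X}{\partial t}=-f(\nu)\langle X,\nu\rangle^\alpha K^\beta\nu ,
\end{equation}
where $\nu$ is the outer unit normal and $K$ is the Gauss curvature.

The case $\alpha=0$ goes back to Firey \cite{Fi}. If $f$ is constant and $\beta>\frac1{n+2}$, the solution shrinks to a round point, by work completed in \cite{GN,AGN,BCD}. For arbitrary $f$, Andrews \cite{An00} proved smooth convergence after rescaling when $\frac1{n+2}<\beta\le\frac1n$. It is pointed out in \cite{AGN} that for $\beta>\frac1n$ there are anisotropies for which a lower bound on $K$ fails. B\"or\"oczky and Guan \cite{BG} obtained weak subsequential convergence for all $\beta>\frac1{n+2}$. These results rely on the translation invariance of the flow, which is lost when $\alpha\ne0$.

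Let $u$ be the support function, $W=\nabla^2u+u\,\mathrm{Id}$ and $\sigma_n=\det W$. Then \eqref{SF} reads
\begin{equation}\label{SF1}
\partial_tu=-fu^\alpha\sigma_n^{-\beta}.
\end{equation}
Put
\[
p=1+\frac{\alpha-1}{\beta},\qquad \phi=f^{1/\beta}.
\]
The values $p=-n-1,\ 1-n,\ 1,\ n+1$ correspond to $\alpha=1-(n+2)\beta,\ 1-n\beta,\ 1,\ 1+n\beta$. Self-similar solutions of \eqref{SF1} satisfy
\begin{equation}\label{ell}
u^{1-p}\sigma_n=c_0\phi,\qquad c_0>0\ \text{constant}.
\end{equation}
Sheng and Yi \cite{SY} proved convergence of the rescaled flow to a solution of \eqref{ell} for arbitrary data when $p\ge n+1$. They also treated $-n-1<p<n+1$ (with $\beta=1$ if $p=0$), assuming that $f$ is even and $\M_0$ is origin-symmetric.

Equation \eqref{ell} is the $L_p$ Minkowski problem of Lutwak \cite{Lu}. By a \emph{solution} we mean a smooth positive $u$ with $W>0$. For $p<1$, a \emph{generalised solution} is a convex body $\Omega\ni0$ whose surface area measure satisfies $u^{1-p}dS_\Omega=c_0\phi\,dx$. Solutions exist for every $\phi$ when $-n-1<p\le1-n$ or $p\ge n+1$ \cite{An00,CW}. Guang, Li and Wang \cite{GLW} proved the same for $p<-n-1$, by starting a flow with $\beta=1$ from a specially chosen ellipsoid. For a related expanding flow, Bryan, Ivaki and Scheuer \cite{BIS} removed the symmetry assumptions when $-n-1<p\le-n$, with subsequential convergence, and when $\phi$ is constant and $1\neq p>-n-1$. For $1\le p<n+1$ a solution may fail to exist; see \cite{HLYZ,CKL} for $p>1$. For $1-n<p<1$ there are generalised solutions with the origin on the boundary \cite{BBC,CKL}. Uniqueness is not available for $p<1$ (see \cite{JLW}), so such examples do not by themselves exclude a positive solution for the same $\phi$.

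Let $dx$ be the rotation invariant probability measure on $S^n$. We dilate all hypersurfaces, including $\M_0$, so that they enclose the volume of the unit ball. This means $\int u\sigma_n\,dx=1$. After a change of time, \eqref{SF1} becomes
\begin{equation}\label{NSF}
\partial_tu=-fu^\alpha\sigma_n^{-\beta}+\eta(t)u,\qquad
\eta(t)=\int_{S^n}fu^\alpha\sigma_n^{1-\beta}\,dx .
\end{equation}
Along \eqref{NSF} the functional
\begin{equation}\label{functional}
\J(u)=\frac1p\log\frac{\int\phi u^p\,dx}{\int\phi\,dx}\quad(p\neq0),\qquad
\J(u)=\frac{\int\phi\log u\,dx}{\int\phi\,dx}\quad(p=0)
\end{equation}
is non-increasing. We say that the flow \emph{converges smoothly} if \eqref{NSF} has a smooth, positive, uniformly convex solution for all $t\ge0$, and $u(\cdot,t)$ tends in $C^\infty$ to a solution of \eqref{ell} as $t\to\infty$.

Our results are the following. None of them assumes any symmetry of $\M_0$.

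\begin{theorem}\label{main1}
Let $-n-1<p<1$. For every $f$ and $\M_0$ there is a point $z$ enclosed by $\M_0$ such that the flow \eqref{NSF} starting from $\M_0-z$ exists for all time. The hypersurfaces stay in a fixed ball, and each of their Hausdorff limit points as $t\to\infty$ is a generalised solution of \eqref{ell}.

The flow converges smoothly if $p\le1-n$, and more generally whenever every generalised solution contains the origin in its interior.
\end{theorem}

\begin{theorem}\label{main2}
Let $p<-n-1$. For every $f$ and $\M_0$ there is a volume preserving affine image of $\M_0$ from which the flow \eqref{NSF} converges smoothly.
\end{theorem}

\begin{theorem}\label{main3}
Let $-n-1<p<n+1$ and let $f$ be constant. Every $\M_0$ has a translate from which the flow \eqref{NSF} converges smoothly to a round sphere.
\end{theorem}

\begin{theorem}\label{main4}
Let $1-n<p<n+1$. Let $\psi\ge0$ be a smooth function on $S^n$, not identically zero, which vanishes on $\{x_{n+1}\ge-\frac12\}$. If $\lambda$ is large, then \eqref{ell} with $\phi=e^{\lambda\psi}$ has no solution for any $c_0>0$. Hence the flow with $f=\phi^\beta$ does not converge smoothly from any initial hypersurface.
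\end{theorem}

\begin{remark}
To our knowledge Theorem \ref{main4} is new for $1-n<p<1$. This range contains the logarithmic case $p=0$, and for $\alpha=0$ it corresponds to $\beta>\frac1n$. The translation in Theorem \ref{main1} cannot be omitted; see Remark \ref{necessary}.

Two questions are left open. For $1-n<p<1$ we do not prove that a limit point with the origin on its boundary is the only limit point. For $1\le p<n+1$ and non-constant $f$, we do not decide whether solvability of \eqref{ell} implies convergence from some translate of every $\M_0$.
\end{remark}

Combined with the known cases $p\ge n+1$ and $p=-n-1$, the theorems settle the problem without symmetry for every exponent.

\begin{cor}\label{cor}
Fix $\alpha\in\R$ and $\beta>0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $f$ and $\M_0$, the flow \eqref{NSF} converges smoothly from some volume preserving affine image of $\M_0$.
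\item[(ii)] Equation \eqref{ell} has a solution for every smooth positive $\phi$.
\item[(iii)] $p\in(-\infty,-n-1)\cup(-n-1,1-n]\cup[n+1,\infty)$.
\end{itemize}
\end{cor}

Section 2 contains the convex geometry we need and the monotonicity of $\J$. In Section 3 we estimate solutions whose centroid is at the origin at some later time $T$, with constants independent of $T$. In Section 4 a degree argument produces such solutions for every $T$, and Theorems \ref{main1}--\ref{main3} follow by letting $T\to\infty$. The idea of prescribing the position at a late time by a topological argument comes from \cite{GLW}. Section 5 proves Theorem \ref{main4}, using a localised form of the identity of Chou and Wang \cite{CW}.

\section{Preliminary}

We write $B$ for the unit ball, $|\cdot|$ for Lebesgue measure, and $c,C$ for positive constants that may change from line to line. Standard facts on convex bodies can be found in \cite{Sch}.

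Extend $u$ to be homogeneous of degree one. The boundary point with normal $x$ is $X=Du=\nabla u+ux$. In particular $|\nabla u|\le\max u$ if $0\in\Omega$. We normalise $S_\Omega$ so that $dS_\Omega=\sigma_n\,dx$ for smooth bodies. It is weakly continuous under Hausdorff convergence, and the divergence theorem gives
\begin{equation}\label{div}
\int x\,dS=0,\qquad (n+1)\int X_ix_i\,dS=\int u\,dS=\frac{|\Omega|}{|B|}\quad\text{for each }i .
\end{equation}

The \emph{chart at} $\xi\in S^n$ is the convex function $v(y)=u(\xi+y)$ on $\xi^\perp$. It satisfies
\[
\det D^2v=(1+|y|^2)^{-\frac{n+2}2}\sigma_n .
\]

Let $\operatorname{Cov}(\Omega)$ be the covariance matrix of the uniform distribution on $\Omega$, and put $E=E(\Omega)=\operatorname{Cov}(\Omega)^{1/2}B$. If $\zeta$ is the centroid of $\Omega$, then by \cite[Theorem 4.1]{KLS}
\begin{equation}\label{KLS}
\zeta+E\subset\Omega\subset\zeta+(n+2)E,\qquad\text{so}\quad\Omega\subset2(n+2)E\ \text{ if }0\in\Omega .
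\end{equation}
Thus $|E|$ and $|\Omega|$ are comparable. We denote the support function of $E$ by $w$.

\begin{lem}\label{convex}
Every bounded open convex set $U\subset\R^n$ contains a set $U'$ with $|U'|\ge c|U|$ such that
\[
\int_{U'}\det D^2v\,dy\le C\,\frac{(\sup_Uv)^n}{|U|}
\]
for all smooth convex $v\ge0$ on $U$. The constants depend only on $n$.
\end{lem}

\begin{proof}
After a volume preserving affine map, $U$ contains a ball of radius $r=c|U|^{1/n}$. On the concentric ball $U'$ of radius $r/2$ we have $|Dv|\le2\sup_Uv/r$. The integral equals $|Dv(U')|$.
\end{proof}

Let $\C$ be the set of smooth positive $u$ with $W>0$ and $\int u\sigma_n\,dx=1$, with the $C^\infty$ topology. If $u\in\C$ and $u\ge\delta$, then $u\le C(\delta)$, because $\Omega$ contains a cone of height $\max u$ over an $n$-disc of radius $\delta$.

By the short time theory for \eqref{SF1}, each $u_0\in\C$ gives a unique maximal solution of \eqref{NSF} in $\C$ on an interval $[0,T^*)$. The time $T^*$ is lower semicontinuous in $u_0$, and the solution depends continuously on $u_0$. We write $\Omega_t$ for the corresponding bodies. Since $\partial_tu\le\eta u$,
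\begin{equation}\label{incl}
\Omega_t\subset\exp\Big(\int_s^t\eta\Big)\,\Omega_s\qquad(s\le t).
\end{equation}

\begin{lem}\label{proper}
Let $u\in\C$ and $\Lambda\in\R$. There is $C=C(n,p,\phi,\Lambda)$ such that:
\begin{itemize}
\item[(i)] if $p>-n-1$ and $\J(w)\le\Lambda$, then $C^{-1}\le w\le C$;
\item[(ii)] if $p<-n-1$ and $\J(u)\ge\Lambda$, then $u\ge C^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $q=\min\{p,-1\}$. Power means increase with the exponent, so $\int w^q\,dx\ge c$. Also $\int w^{-n-1}dx=|B|/|E|\le C$. If $a$ is the longest semi-axis of $E$, in the direction $e$, then $w\ge a|x\cdot e|$. H\"older's inequality gives
\[
c\le\int w^q\,dx\le a^{q/2}+C\Big(\int_{\{|x\cdot e|\le a^{-1/2}\}}dx\Big)^{1+\frac q{n+1}} .
\]
Hence $a\le C$. The lower bound follows from $|E|\ge c$.

(ii) Compare \cite[Lemma 2.2]{GLW}. By \eqref{KLS} the polar body satisfies $|\Omega^*|\ge c$. Choose $y_0\in\Omega^*$ of maximal norm $|y_0|=1/\min u$. On $\frac34y_0+\frac14\Omega^*\subset\Omega^*$ we have $|y|\ge|y_0|/2$. Therefore
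\[
C\ge\int u^p\,dx=c\int_{\Omega^*}|y|^{-p-n-1}dy\ge c\,|y_0|^{-p-n-1}.\qedhere
\]
\end{proof}

For $u\in\C$ put
\[
I=\int\phi u^p\,dx=e^{p\J(u)}\int\phi\,dx,\qquad g=\frac{\phi u^{p-1}}{I\sigma_n},\qquad d\mu=u\sigma_n\,dx .
\]
Both $\mu$ and $g\mu$ are probability measures. The speed is $F:=fu^\alpha\sigma_n^{-\beta}=I^\beta g^\beta u$, and $\eta=I^\beta\int g^\beta d\mu$. If $p\le1$, Jensen's inequality for the measure $\phi u^pdx/I$ gives, for every positive continuous $h$,
\begin{equation}\label{jensen}
\J(h)\le\J(u)+\log\Big(\frac1I\int\phi u^{p-1}h\,dx\Big).
\end{equation}

The next lemma is a form of the monotonicity in \cite{An97,SY}.

\begin{lem}\label{mono}
Let $\D(u)=I^\beta\int(g-1)(g^\beta-1)\,d\mu\ge0$. Along \eqref{NSF},
\[
\frac d{dt}\J=-\D,\qquad 0<\eta\le(2I)^\beta+\D .
\]
\end{lem}

\begin{proof}
We have $\frac d{dt}\J=\int g\,u^{-1}\partial_tu\,d\mu=-I^\beta\int(g^{1+\beta}-g^\beta)\,d\mu$. This equals $-\D$ because $\int(g-1)\,d\mu=0$. The bound on $\eta$ follows from $g^\beta\le2^\beta+(g-1)(g^\beta-1)$.
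\end{proof}

\begin{lem}\label{limit}
Suppose that $u_j\in\C$, $|\J(u_j)|\le C$, $\D(u_j)\to0$ and $\Omega_j\to\Omega$. Then $dS_\Omega=c_0\phi u^{p-1}dx$ on the open set $\{u>0\}$, for some $c_0>0$. If moreover $p<1$ and $\int u_j^{p-1}dx\le C$, then $\Omega$ is a generalised solution.
\end{lem}

\begin{proof}
We may assume $I_j\to1/c_0$. For each $\varepsilon>0$ we have $|g-1|\le\varepsilon+C_\varepsilon(g-1)(g^\beta-1)$. Hence
\[
\int u_j\big|I_j^{-1}\phi u_j^{p-1}-\sigma_n(u_j)\big|\,dx=\int|g_j-1|\,d\mu_j\to0 .
\]
Weak continuity of $S_\Omega$ gives the first claim. Under the extra assumptions $\{u=0\}$ is a null set, by Fatou's lemma. Both $u^{1-p}dS_\Omega$ and $\phi\,dx$ then vanish on it.
\end{proof}

\section{A priori estimates}

Put
\[
\LL=\partial_t-\beta FW^{ij}\nabla_i\nabla_j,\qquad H=\tr W^{-1},\qquad R=|X|^2=u^2+|\nabla u|^2,
\]
where $(W^{ij})=W^{-1}$. We use $\partial_tW=-\nabla^2F-F\,\mathrm{Id}+\eta W$, $\nabla_iR=2u_kW_{ki}$, and the total symmetry of $\nabla W$. Direct differentiation gives
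\begin{align}
\LL u&=\eta u-(1+n\beta)F+\beta uFH,\label{Lu}\\
\LL F&=(\alpha-n\beta)\eta F-\alpha F^2/u+\beta F^2H,\label{LF}\\
\LL R&=2\eta R-2\beta F\tr W-2\alpha FR/u
+2F\big((n\beta+\alpha-1)u-\nabla u\cdot\nabla\log f\big).\label{LR}
\end{align}

We begin with the $C^0$ estimates. The first lemma is a consequence of the solution staying positive for a unit of time.

\begin{lem}\label{survive}
Let $p<1$, and let $u$ solve \eqref{NSF} on $[s,s+1]$ with $\int_s^{s+1}\eta\le\Lambda$. Then for every $x\in S^n$,
\[
u(x,s)^{p-1}\le C\int_s^{s+1}\sigma_n(x,t)\,dt,\qquad C=C(\alpha,\beta,f,\Lambda).
\]
\end{lem}

\begin{proof}
The function $\hat u=\exp(-\int_s^t\eta)\,u$ satisfies $\partial_t\hat u\le-c\,\hat u^\alpha\sigma_n^{-\beta}$. Since $1-\alpha=\beta(1-p)>0$ and $\hat u(x,s+1)>0$, integration and Jensen's inequality give
\[
u(x,s)^{\beta(1-p)}\ge c\int_s^{s+1}\sigma_n^{-\beta}dt\ge c\Big(\int_s^{s+1}\sigma_n\,dt\Big)^{-\beta}.\qedhere
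\]
\end{proof}

Fix $u_0\in\C$, with body $\Omega_0$. We call a solution of \eqref{NSF} on $[0,T]$ \emph{centred} if it starts from $u_0-z\cdot x$ for some $z\in\operatorname{int}\Omega_0$ and the centroid of $\Omega_T$ is the origin. In Lemmas \ref{C0a}--\ref{C0c} the constants may depend on $n,\alpha,\beta,f,u_0$, but \emph{not on $z$ or $T$}.

\begin{lem}\label{C0a}
Let $p>-n-1$. A centred solution satisfies, for $0\le s\le t\le T$:
\begin{itemize}
\item[(i)] $|\J|\le C$, $\int_0^T\D\le C$ and $\int_s^t\eta\le C(1+t-s)$;
\item[(ii)] $u(\cdot,s)\ge c$ if $s\ge T-2$;
\item[(iii)] $u\le C$, and also $\int u^{p-1}dx\le C$ if $p<1$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{mono}, $\J\le\log\operatorname{diam}\Omega_0$. At time $T$ we have $w\le u$ by \eqref{KLS}, so Lemma \ref{proper}(i) gives $u(\cdot,T)\ge c$. Hence $\J\ge\log c$ on $[0,T]$. Now (i) follows from Lemma \ref{mono}, and (ii) follows from \eqref{incl}.

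We turn to (iii). If $p\ge1$, choose $X_0\in\Omega_s$ with $|X_0|=\max u$. Then $u\ge\max\{X_0\cdot x,0\}$, and $\J\le C$ bounds $|X_0|$.

Let $p<1$. By (ii) we may assume $s\le T-1$. Let $E=E(\Omega_s)$, with support function $w$. By \eqref{KLS}, \eqref{incl} and (i), we have $\Omega_t\subset CE$ for $t\in[s,s+1]$. Mixed volumes are monotone, so $\int w\,\sigma_n(\cdot,t)\,dx\le C|E|\le C$ for these $t$. Multiplying the inequality of Lemma \ref{survive} by $w$ and integrating, we get
\[
\int u(\cdot,s)^{p-1}w\,dx\le C .
\]
By \eqref{jensen}, $\J(w)\le C$. So $c\le w\le C$ by Lemma \ref{proper}(i). The upper bound gives $u\le C$, and the lower bound gives $\int u^{p-1}dx\le C$.
\end{proof}

\begin{lem}\label{C0b}
Let $-n-1<p<1$. There is a positive non-increasing function $\delta$ on $[0,\infty)$ such that every centred solution satisfies $u(\cdot,t)\ge\delta(t)$ for $0\le t\le T$.
\end{lem}

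\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{speed}
F\ge e^{-C(1+t)}R .
\end{equation}
Note that $R\le C$ by Lemma \ref{C0a}, and that $W$ at $t=0$ does not depend on $z$.

If $\alpha\le0$, then $F\ge c$ at $t=0$, and $\LL F\ge(\alpha-n\beta)\eta F$ by \eqref{LF}. So \eqref{speed} follows from the maximum principle and Lemma \ref{C0a}(i).

Let $0<\alpha<1$ and $Q=F/R$. At $t=0$ we have $u>0$ and $|\nabla^2u|\le C$, hence $|\nabla u|^2\le Cu$. Thus $R\le Cu\le Cu^\alpha\le CF$ at $t=0$. At a spatial minimum of $Q$, \eqref{LF} and \eqref{LR} give
\[
\partial_tQ\ge\frac{\LL F-Q\LL R}{R}\ge Q\Big((\alpha-n\beta-2)\eta+\alpha\frac Fu-C\frac F{\sqrt R}\Big)\ge-C\eta Q-CQ^2 .
\]
So $y=1/\min Q$ satisfies $y'\le C\eta y+C$ almost everywhere. Gronwall's inequality proves \eqref{speed}.

\emph{Step 2.} By Lemma \ref{C0a}(ii) it suffices to consider $s\le T-2$. From here on the constants may also depend on an upper bound for $s$. Let $\varepsilon=u(x_0,s)\le1$, and put $\hat u=\exp(-\int_s^t\eta)\,u$. By \eqref{speed},
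\[
\partial_t\hat u\le-c|\nabla\hat u|^2\quad\text{on }[s,s+2].
\]
Travel along a geodesic from $x_0$ to $x$ during $[s,s+1]$, with constant speed $d=\operatorname{dist}(x,x_0)$. The derivative of $\hat u$ along this path is at most $d|\nabla\hat u|-c|\nabla\hat u|^2\le Cd^2$. Since $\hat u$ decreases in time, we obtain
\[
u(x,t)\le C\big(\varepsilon+\operatorname{dist}(x,x_0)^2\big)\qquad\text{for }s+1\le t\le s+2 .
\]
In the chart at $x_0$ we therefore have $v\le C\varepsilon$ on $U=\{|y|<\sqrt\varepsilon\}$ for these $t$. Apply Lemma \ref{survive} on $[s+1,s+2]$ and integrate over the set $U'$ of Lemma \ref{convex}. This gives
\[
\varepsilon^{p-1}|U|\le C\varepsilon^n/|U| .
\]
As $|U|^2=c\,\varepsilon^n$ and $p<1$, we conclude that $\varepsilon\ge c$.
\end{proof}

For constant $f$ the lower bound is uniform in time. The proof uses reflection, as in \cite{CG,GN}, and Caffarelli's localisation theorem \cite{Ca}. That theorem says the following. Let $v$ be convex on a bounded convex domain, with $0<c\le\det D^2v\le C$ in the Aleksandrov sense, and let $\ell\le v$ be affine. If $\{v=\ell\}$ contains more than one point, then it has no extreme point inside the domain.

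\begin{lem}\label{C0c}
Let $p>-n-1$ and let $f$ be constant. Then every centred solution satisfies $u\ge c$.
\end{lem}

\begin{proof}
We claim that there is $\varepsilon>0$ such that, for centred solutions, $\D(u(\cdot,s))\le\varepsilon$ implies $u(\cdot,s)\ge\varepsilon$. Grant this for the moment. Since $\int_0^T\D\le C$, every $t\in[0,T]$ is followed within time $C/\varepsilon+1$ either by $T$ or by a time at which $\D\le\varepsilon$. The lemma then follows from Lemma \ref{C0a} and \eqref{incl}.

Suppose that the claim fails. Then there are centred solutions $u_j$ on $[0,T_j]$ and times $s_j$ at which $\D\to0$ and $\min u_j\to0$. By Lemmas \ref{C0a} and \ref{limit}, a subsequence of the bodies at these times converges to a convex body $\Omega$ with $0\in\partial\Omega$, and $dS_\Omega$ is a positive constant multiple of $u^{p-1}dx$ on $\{u>0\}$.

Let $N=\{x\in S^n:u(x)=0\}$. As $\Omega$ has interior points, $0\notin\operatorname{conv}N$. Normalising the point of $\operatorname{conv}N$ nearest to $0$, we obtain $e\in N$ with $x\cdot e>0$ for all $x\in N$. Write $\bar x=x-2(x\cdot e)e$. We show that, for large $j$,
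\begin{equation}\label{refl}
u_j(x,s_j)<u_j(\bar x,s_j)\qquad\text{whenever }x\cdot e>0 .
\end{equation}

Otherwise, along a subsequence, \eqref{refl} fails at some $x_j$. Let $X_j$ be the boundary point with normal $x_j$. Then $X_j\cdot x_j\ge u_j(\bar x_j,s_j)\ge X_j\cdot\bar x_j$, so $X_j\cdot e\ge0$. In the limit we get $X\in\Omega$ and $x\in S^n$ with
\[
x\cdot e\ge0,\qquad X\cdot e=0=u(e),\qquad X\cdot x=u(x)\ge u(\bar x)\ge X\cdot\bar x=X\cdot x .
\]
Thus $e$, $x$ and $\bar x$ all lie in the normal cone of $\Omega$ at $X$. This cone contains no line, so $x\ne e$. Hence it contains the non-zero vector $x+\bar x\perp e$. By the choice of $e$, we have $X\cdot(x+\bar x)=u(x+\bar x)>0$.

The normal cone is generated by its extreme rays. So it has an extreme unit vector $\xi$ with $u(\xi)=X\cdot\xi>0$. In the chart at $\xi$, $\det D^2v$ lies between two positive constants near $0$. The contact set of $v$ with $\ell(y)=X\cdot(\xi+y)$ is a slice of the normal cone. It has $0$ as an extreme point, and it contains a segment issuing from $0$ because the cone is not a single ray. This contradicts Caffarelli's theorem and proves \eqref{refl}.

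Since $f$ is constant, $u_j(\bar x,t)$ solves the same equation as $u_j(x,t)$, with the same $\eta$. Their difference solves a linear parabolic equation on the hemisphere $\{x\cdot e\ge0\}$ and vanishes on its boundary. By the strong maximum principle, \eqref{refl} also holds at time $T_j$.

Consider the body at time $T_j$, and an interior point $Y$ of its projection to $e^\perp$. The chord over $Y$ is $\{Y+\tau e:-b_-\le\tau\le b_+\}$, where
\[
b_\pm=\min_{y\in e^\perp}\big(u_j(y\pm e,T_j)-y\cdot Y\big).
\]
So $b_+<b_-$ for all such $Y$, and the centroid $\zeta$ satisfies $\zeta\cdot e<0$. This contradicts the assumption that $u_j$ is centred.
\end{proof}

A lower bound on $u$ controls all derivatives. For the exponents considered in \cite{SY} this is proved there. We need it for all exponents and give a direct proof.

\begin{lem}\label{C2}
Let $p\in\R$, and let $u\ge\delta>0$ solve \eqref{NSF} on $[0,T)$. Then $C^{-1}\le W\le C$ and $\|u(\cdot,t)\|_{C^k}\le C_k$ for all $k$, with constants depending on $\delta,n,\alpha,\beta,f,u(\cdot,0)$ but not on $T$. If $T<\infty$, the solution extends beyond $T$.
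\end{lem}

\begin{proof}
We know that $u$ and $|\nabla u|$ are bounded. Following Tso \cite{Tso}, let $Q=F/(u-\delta/2)$. Then $\eta=\int(F/u)\,d\mu\le\max Q$, and $H\ge n\sigma_n^{-1/n}\ge cQ^{1/(n\beta)}$. At a spatial maximum of $Q$, \eqref{Lu} and \eqref{LF} give
\[
\partial_tQ\le CQ^2-\tfrac12\beta\delta HQ^2\le CQ^2-cQ^{2+\frac1{n\beta}} .
\]
Hence $Q\le C$, so that $\sigma_n\ge c$ and $\eta\le C$.

Next put $b=1+2\sup R$, and consider $G=\log W_{\xi\xi}+R-b\log u$ for unit tangent vectors $\xi$. Suppose that its maximum over a compact time interval $[0,t_1]$ is attained at a positive time. We may assume that $W$ is diagonal there, that $\xi=e_1$, and that $W_{11}\ge1$. We use
\begin{gather*}
\partial_tW_{11}\le-F(\log F)_{11}+\eta W_{11},\qquad W_{ii,11}=W_{11,ii}+W_{ii}-W_{11},\\
(\log\sigma_n)_{11}=W^{ii}W_{ii,11}-W^{ii}W^{jj}W_{ij,1}^2,\qquad
W^{ii}W^{jj}W_{ij,1}^2\ge W_{11}^{-1}W^{ii}W_{11,i}^2 ,
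\end{gather*}
with summation over $i$ and $j$. Together with $|(\log fu^\alpha)_{11}|\le CW_{11}$, these give $\LL\log W_{11}\le\eta+CF$. Also $\LL\log u\ge\eta-CF$ by \eqref{Lu}. With \eqref{LR} we obtain
\[
0\le\LL G\le(1+2R-b)\eta+F(C-2\beta\tr W)\le F(C-2\beta\tr W).
\]
Thus $W\le C$, and $W\ge c$ follows from $\sigma_n\ge c$.

On time intervals of length one, \eqref{NSF} differs from \eqref{SF1} by a bounded dilation and a bi-Lipschitz change of time. Equation \eqref{SF1} is now uniformly parabolic, and it is concave in $W$. Krylov's estimates \cite{Kr} and Schauder theory give the remaining assertions.
\end{proof}

\section{Proof of Theorems \ref{main1}--\ref{main3}}

We first show that a uniform lower bound gives convergence of the whole flow, even when \eqref{ell} has many solutions. The method is due to Simon \cite{Si}, and was applied to convex hypersurfaces by Andrews \cite{An97}. We use the following form of the gradient inequality \cite[Theorem 2]{FM}.

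Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with the induced pairing on $\mathcal X$ definite. Let $\mathcal F$ be a $C^2$ function on an open subset of $\mathcal X$ whose gradient $\G$ is a real analytic map into $\tilde{\mathcal X}$. Suppose that $\G(u_\infty)=0$ and that $\G'(u_\infty)$ is Fredholm of index zero. Then there is $\theta\in[\frac12,1)$ such that, for $u$ near $u_\infty$ in $\mathcal X$,
\begin{equation}\label{LS}
|\mathcal F(u)-\mathcal F(u_\infty)|^\theta\le C\|\G(u)\|_{\tilde{\mathcal X}} .
\end{equation}

\begin{proposition}\label{conv}
Let $p\in\R$. If a maximal solution of \eqref{NSF} satisfies $\inf u>0$, then it converges smoothly.
\end{proposition}

\begin{proof}
By Lemma \ref{C2}, $T^*=\infty$ and the solution is precompact in $\C$. As $\J$ is bounded below, there are $t_j\to\infty$ with $\D\to0$ and $u(\cdot,t_j)\to u_\infty$ in $\C$. The limit has $g\equiv1$, so it solves \eqref{ell}. The function $j(t)=\J(u(\cdot,t))-\J(u_\infty)$ decreases to $0$. We may assume $j>0$, since otherwise the flow is eventually stationary.

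Take $\mathcal X=H^{k+2}(S^n)$ and $\tilde{\mathcal X}=H^k(S^n)$ with $k>n/2$, paired through $L^2$. Put
\[
\mathcal F(u)=\J(u)-\frac1{n+1}\log\int u\sigma_n\,dx,\qquad
\G(u)=\frac{\phi u^{p-1}}{I}-\frac{\sigma_n}{\int u\sigma_n\,dx}.
\]
Then $\G$ is the gradient of $\mathcal F$. It is analytic near $u_\infty$ because $H^k$ is a Banach algebra and $u_\infty>0$. The operator $\G'(u_\infty)$ is a scalar second order elliptic operator plus an operator of finite rank, so it has index zero. Hence \eqref{LS} holds.

Along the flow, $\mathcal F=\J$ and $\G=(g-1)\sigma_n$, and $g$ lies between two positive constants. Therefore
\[
\D\ge c\|\G\|_{L^2}^2,\qquad\|\partial_tu\|_{L^2}\le C\|\G\|_{L^2}.
\]
All Sobolev norms of $u$ and $\G$ are bounded, so $\|\G\|_{H^k}\le C_m\|\G\|_{L^2}^{1-k/m}$ for every $m>k$. Taking $m$ large, and interpolating $u-u_\infty$ in the same way, we find $\theta'<1$ and $r>0$ such that $j^{\theta'}\le C\|\G\|_{L^2}$ whenever $\|u-u_\infty\|_{L^2}<r$. At such times
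\[
-\frac d{dt}j^{1-\theta'}=(1-\theta')j^{-\theta'}\D\ge c\|\partial_tu\|_{L^2}.
\]
Starting from a sufficiently late time of the sequence $t_j$, the solution therefore never leaves this $L^2$ ball, and its path has finite length in $L^2$. So it converges to $u_\infty$ in $L^2$, and in $C^\infty$ by interpolation.
\end{proof}

The next lemma selects the initial hypersurface.

\begin{lem}\label{select}
Let $P\subset\R^m$ be open, let $a\mapsto u_0^a$ be a continuous map $P\to\C$, and let $u^a$ be the corresponding solutions of \eqref{NSF}, defined on $[0,T^*(a))$. Let $\Gamma:\C\to\R^m$ be continuous. Assume that:
\begin{itemize}
\item[(i)] the map $a\mapsto\Gamma(u_0^a)$ is smooth and has exactly one zero, which is non-degenerate;
\item[(ii)] the set $\{a\in P:u_0^a\ge\varepsilon\}$ is compact for each $\varepsilon>0$;
\item[(iii)] there is a positive non-increasing function $\delta$ on $[0,\infty)$ such that $\Gamma(u^a(\cdot,T))=0$ implies $u^a(\cdot,t)\ge\delta(t)$ for $0\le t\le T$.
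\end{itemize}
Then there are $T_j\to\infty$ and $a_j\to a\in P$ such that $\Gamma(u^{a_j}(\cdot,T_j))=0$, $T^*(a)=\infty$, and $u^a(\cdot,t)\ge\delta(t)$ for all $t$.
\end{lem}

\begin{proof}
The set $O=\{(a,t):0\le t<T^*(a)\}$ is open in $P\times[0,\infty)$, and $\gamma(a,t)=\Gamma(u^a(\cdot,t))$ is continuous on $O$. Let $(a_j,T_j)$ be any sequence of zeros of $\gamma$. By (ii) and (iii), after passing to a subsequence, $a_j\to a\in P$ and $T_j\to T\in[0,\infty]$. By continuous dependence, $u^a(\cdot,t)\ge\delta(t)$ for $t<\min\{T,T^*(a)\}$. Lemma \ref{C2} then shows that $T^*(a)$ cannot be both finite and at most $T$.

It follows that, for every finite $T$, the zeros of $\gamma$ with $t\le T$ form a compact subset of $O$. By the general homotopy invariance of the Brouwer degree, the degree of $\gamma(\cdot,t)$ on the slice $\{a:(a,t)\in O\}$ is defined and independent of $t$. It equals $\pm1$ by (i). So $\gamma(\cdot,t)$ has a zero for every $t$. Now apply the first paragraph to a sequence of zeros with $T_j\to\infty$.
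\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $P=\operatorname{int}\Omega_0$ and $u_0^z=u_0-z\cdot x$, and let $\Gamma$ be the centroid. Conditions (i) and (ii) of Lemma \ref{select} are clear, and (iii) is Lemma \ref{C0b}. We obtain $z$ for which the flow exists for all time. This flow is a limit of centred solutions with $T_j\to\infty$, so Lemma \ref{C0a}(i) and (iii) hold for it on $[0,\infty)$.

Suppose that $\Omega_{t_j}\to\Omega$ with $t_j\to\infty$. Since $\int_0^\infty\D<\infty$, there are $t_j'\ge t_j$ with $t_j'-t_j\to0$ and $\D(u(\cdot,t_j'))\to0$. By Lemma \ref{mono}, $\int_{t_j}^{t_j'}\eta\to0$. Hence $\Omega_{t_j'}\subset(1+o(1))\Omega_{t_j}$. The volumes are equal, so $\Omega_{t_j'}\to\Omega$. By Lemma \ref{limit}, $\Omega$ is a generalised solution.

If every generalised solution contains the origin in its interior, it follows that $\inf u>0$, and Proposition \ref{conv} applies. This hypothesis holds when $p\le1-n$. Indeed, for a generalised solution $\{u=0\}$ is a null set and $c_0\int\phi u^{p-1}dx\le S_\Omega(S^n)<\infty$. If $u(x_0)=0$, then $u\le C|x-x_0|$ and this integral diverges.
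\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After a volume preserving affine map, $\Omega_0$ has centroid $0$ and scalar covariance matrix. Let $P$ consist of the pairs $(A,z)$, where $A$ is symmetric and trace-free and $z\in\operatorname{int}\Omega_0$. The initial body for $(A,z)$ is $e^A(\Omega_0-z)$. Let $\Gamma$ be the pair formed by the trace-free part of $\log\operatorname{Cov}$ and the centroid.

At $t=0$ we have $\Gamma=(2A,-e^Az)$, which gives condition (i) of Lemma \ref{select}. If $e^A(\Omega_0-z)\supset\varepsilon B$, then $e^{-A}$ is bounded. Its determinant is one, so $A$ is bounded, and then $z$ stays away from $\partial\Omega_0$. This gives (ii).

If $\Gamma=0$ at time $T$, then $E(\Omega_T)$ is a ball, and $u(\cdot,T)\ge\frac1{n+2}$ by \eqref{KLS}. By monotonicity, $\J\ge-\log(n+2)$ on $[0,T]$. Lemma \ref{proper}(ii) now gives (iii) with a constant $\delta$. Lemma \ref{select} and Proposition \ref{conv} finish the proof.
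\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Use the same $P$ and $\Gamma$ as for Theorem \ref{main1}. By Lemma \ref{C0c}, $\delta$ can be taken constant. So some translate converges smoothly to a solution of \eqref{ell} with constant right hand side. For $p<1$, the limit satisfies $K^{1/(1-p)}=c\langle X,\nu\rangle$ with $\frac1{1-p}>\frac1{n+2}$. Every closed strictly convex solution of this equation is a sphere \cite{BCD}. For $p=1$ the limit is a sphere by Minkowski's uniqueness theorem. For $1<p<n+1$ it is a sphere by the uniqueness theorem for the $L_p$ Minkowski problem \cite{Lu,HLYZ}.
\end{proof}

\begin{remark}\label{necessary}
Let $-n-1<p\le1-n$. For any $f$ and $\M_0$, the flow from $\M_0-z$ does not converge smoothly if $z$ is close to $\M_0$. To see this, let $u\in\C$ solve \eqref{ell}, and let $\zeta$ be the centroid of its body. Then $\int\phi u^{p-1}x\,dx=0$ by \eqref{div}. So \eqref{jensen}, \eqref{KLS} and Lemma \ref{proper}(i) give
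\[
\J(u)\ge\J(u-\zeta\cdot x)\ge\J(w)\ge-C(n,p,\phi).
\]
On the other hand $u_0-z\cdot x\le\operatorname{dist}(z,\M_0)+C|x-x_0|^2$ for some $x_0$. Since $p\le-\frac n2$, we get $\J(u_0-z\cdot x)\to-\infty$ as $z$ approaches $\M_0$. As $\J$ is non-increasing, the claim follows.
\end{remark}

\section{Proof of Theorem \ref{main4} and Corollary \ref{cor}}

In this section $p\ne n+1$ and we drop the volume normalisation. After a dilation, a solution of \eqref{ell} satisfies
\begin{equation}\label{ell1}
dS=\sigma_n\,dx=\phi u^{p-1}dx .
\end{equation}

\begin{lem}\label{sublevel}
If $1-n<p<1$ and $\phi\ge1$, then every solution of \eqref{ell1} satisfies $\int u^{p-1}dx\le C(n,p)$.
\end{lem}

\begin{proof}
The regions $|y|<n+1$ in the charts at $\pm e_1,\dots,\pm e_{n+1}$ cover $S^n$. In each of them, the set $\{u<t\}$ lies in a convex set $U=\{|y|<n+1:\ v<Ct\}$. On $U$ we have $\det D^2v\ge ct^{p-1}$. Lemma \ref{convex} gives $t^{p-1}|U|\le Ct^n/|U|$. Hence
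\[
\int_{\{u<t\}}dx\le Ct^{\frac{n+1-p}2}\qquad\text{for all }t>0 .
\]
This bounds $\int u^{p-1}dx$, because $\frac{n+1-p}2>1-p$ exactly when $p>1-n$.
\end{proof}

Next we localise the identity of Chou and Wang \cite{CW}. Write $x=(x',x'')\in\R^k\times\R^{n+1-k}$, and split $X$ and $D$ in the same way. Let $\Phi$ be the extension of $\phi$ which is homogeneous of degree $-(n+1+p)$, and let $\chi$ be smooth and homogeneous of degree zero. The vector field $\chi\Phi u^p\,(x',0)$ is homogeneous of degree $-n$. Its flux through all spheres about the origin is the same, so its divergence has integral zero over $S^n$. By \eqref{ell1} this says
\begin{equation}\label{poho}
\int\chi\,(ku+p\,X'\cdot x')\,dS=-\int\big(x'\cdot D'\chi+\chi\,x'\cdot D'\log\Phi\big)\,u\,dS .
\end{equation}

\begin{lem}\label{ecc}
Let $-n-1<p<0$ and $L=1+\max|\nabla\log\phi|$. For any solution of \eqref{ell1}, the semi-axes $a_1\ge\dots\ge a_{n+1}$ of $E(\Omega)$ satisfy
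\[
a_k\le C(n,p)\,L\,a_{k+1},\qquad 1\le k\le n .
\]
\end{lem}

\begin{proof}
Use coordinates along the axes of $E$, and put $V=\int u\,dS$. By \eqref{KLS}, $|X''|\le Ca_{k+1}$. The integral $\int|x_i|\,dS$ is a fixed multiple of the area of the projection of $\Omega$ along $e_i$, so it is at most $CV/a_i$. Hence $\int|x'|\,dS\le CV/a_k$.

Define
\[
\theta=\min\Big\{\frac1{|p|}-\frac1{n+1},\ \frac1{n+1}\Big\}>0,\quad
\varepsilon=\frac{|p|\theta}4,\quad\tau_1=\frac{\varepsilon}{(n+1)L},\quad\tau_0=e^{-2/\varepsilon}\tau_1 .
\]
Choose a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,\tau_0]$ and to $0$ on $[\tau_1,\infty)$, such that $|s\chi_0'(s)|\le\varepsilon$. Put $\chi=\chi_0(|x'|/|x|)$. On $S^n$ we have $|x'\cdot D'\chi|\le\varepsilon$ and $\chi|x'\cdot D'\log\Phi|\le(n+1)L\tau_1=\varepsilon$. With $V_1=\int\chi u\,dS$, identity \eqref{poho} gives
\[
\int\chi\,X'\cdot x'\,dS\ge\frac k{|p|}V_1-\frac\theta2V .
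\]
Since $X'\cdot x'=u-X''\cdot x''$ and $1-\chi\le|x'|/\tau_0$, we also have
\[
\int(1-\chi)\,X'\cdot x'\,dS\ge V-V_1-\frac{Ca_{k+1}}{\tau_0a_k}V .
\]
By \eqref{div}, the two left hand sides add up to $\frac k{n+1}V$. Moreover $\min\{\frac k{|p|},1\}\ge\frac k{n+1}+\theta$. Adding the inequalities, we find $\frac\theta2\le Ca_{k+1}/(\tau_0a_k)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose that $u$ solves \eqref{ell1} with $\phi=e^{\lambda\psi}$ and $\lambda\ge1$. All constants below are independent of $\lambda$ and $u$. We have $\phi\ge1$ everywhere, and $\phi\ge e^{c\lambda}$ on a fixed cap. Put $\mathcal A=\int dS=\int\phi u^{p-1}dx$ and $M=\max u$.

Let $\Sigma=\{x_{n+1}\ge-\frac12\}$. From $\int x_{n+1}\,dS=0$ we get $S(S^n\setminus\Sigma)\le2S(\Sigma)$. Since $\phi=1$ on $\Sigma$,
\begin{equation}\label{area}
\mathcal A\le3\int u^{p-1}dx .
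\end{equation}
The isoperimetric inequality gives
\begin{equation}\label{iso}
\int\phi u^p\,dx=\int u\,dS\le C\mathcal A^{\frac{n+1}n}.
\end{equation}
If $p<1$, then \eqref{area} and Lemma \ref{sublevel} show that $\mathcal A\le C$.

\emph{Case 1: $1-n<p<0$.} The body contains a ball of radius $a_{n+1}$, so $\mathcal A\le C$ gives $a_{n+1}\le C$. By \eqref{KLS} and Lemma \ref{ecc}, $M\le Ca_1\le C\lambda^n$. Hence
\[
ce^{c\lambda}\le\int\phi\,dx\le M^{1-p}\mathcal A\le C\lambda^{n(1-p)} .
\]

\emph{Case 2: $0\le p<1$.} By H\"older's inequality and \eqref{iso},
\[
ce^{c\lambda}\le\int\phi\,dx\le\Big(\int\phi u^p\,dx\Big)^{1-p}\mathcal A^p\le C .
\]

\emph{Case 3: $1\le p<n+1$.} Now $\int\phi u^pdx\ge cM^p$, as in the proof of Lemma \ref{C0a}. So \eqref{area} and \eqref{iso} give $M^p\le CM^{(p-1)(n+1)/n}$. As $p<n+1$, this means $M\le C$.

Work in the chart at the centre of the cap, on a fixed ball $|y|\le r$ where $\phi\ge e^{c\lambda}$. Let $\gamma=\frac{2n}{n+1-p}\ge2$, and let $b(y)=\kappa|y|^\gamma$ with $\kappa=r^{-\gamma}\max_{|y|\le r}v\le C$. The function $v-b$ is positive at $0$ and non-positive on $|y|=r$. So it has a positive interior maximum. At that point
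\[
ce^{c\lambda}v^{p-1}\le\det D^2v\le\det D^2b=\gamma^n(\gamma-1)\kappa^{n+1-p}\,b^{p-1}\le Cv^{p-1}.
\]

In each case we reach a contradiction when $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statement (iii) implies (i) by Theorems \ref{main1} and \ref{main2} and, for $p\ge n+1$, by \cite[Theorem 1.3]{SY}. Clearly (i) implies (ii). By Theorem \ref{main4}, (ii) fails for $1-n<p<n+1$.

Finally, (ii) fails for $p=-n-1$ by the obstruction of \cite{CW}. Explicitly, take $k=1$, $\chi\equiv1$ and $\phi=2+x_1^2$ in \eqref{poho}. The left hand side vanishes by \eqref{div}. The right hand side is negative, because $x_1D_1\Phi=2x_1^2(1-x_1^2)$ on $S^n$.
\end{proof}

\end{document}
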